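\documentclass[letterpaper,10pt,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}

\title{An exact criterion for the global synchronization of selected nodes in directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize all the ways of adding and removing links in a directed network that globally synchronize a prescribed set of nodes, for every node dynamics obeying the standard QUAD inequality. The necessary and sufficient condition is a threshold on one graph quantity, given by a linear matrix inequality. It comes from a partition of the nodes with two properties: each cell synchronizes exponentially for all such dynamics, and one smooth dynamics has a stable equilibrium that separates all the cells. For the whole network this proves a converse of the Wu--Chua criterion. We also show that the threshold can differ from the eigenvalue threshold by an arbitrarily large factor. We then find the weakest coupling at which control is possible, and give an algorithm that is never more expensive than control by outer symmetries. Finally, we prove that the least number of link changes in a network of $N$ nodes is NP-hard to approximate within $N^{1-\epsilon}$, even for two selected nodes, whereas a factor $O(N)$ is attainable.
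\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{uarantees} of synchronization in oscillator networks are of two main kinds. Local ones come from the Laplacian eigenvalues \cite{pecora}. Global ones come from Lyapunov functions \cite{wuchua,wu06,wu20} or contraction \cite{pham}, and have recently been used to decide which directed links to modify \cite{xwu}. Both kinds have been extended to clusters, whose existence is tied to equitable partitions \cite{schaub}. There are now local tests \cite{lodi}, sufficient global conditions \cite{lu,aminzare} and procedures that create the desired clusters by changing links \cite{multi,leifer}.

Often only some of the units need to be coordinated. Ursino, Gambuzza, Latora and Frasca \cite{ursino} studied this problem in directed networks. Their controllers delete all links among the selected nodes and give these nodes the same $k$ successors. The synchronous state is then locally stable if $k>\bar q/\sigma$, where $\sigma$ is the coupling strength and $\bar q$ measures the instability of a unit. Like the global criteria above, this condition is only sufficient. It leaves open which other controllers work, and how much cheaper they can be.

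Here we obtain a condition that is both necessary and sufficient for global synchronization, over the class of units with a given $\bar q$. It reads $\mu_T\ge\bar q/\sigma$, where $T$ is the selected set. The quantity $\mu_T$ is defined for every directed graph and equals $k$ for the controllers of \cite{ursino}. No symmetry, connectivity or invariant manifold is assumed. When $T$ is the whole network, $\mu_T$ is the quantity studied by Wu \cite{wu06,wu20}, and sufficiency is due to Wu and Chua \cite{wuchua}. To our knowledge, necessity is new even in that case. We further show that the eigenvalue threshold does not approximate the exact one within any constant factor. On the design side, we weaken the requirement $\sigma>\bar q/(N-|T|)$ of \cite{ursino} to the optimal $\sigma\ge\bar q/N$, reduce the cost of control, and determine how well the unrestricted optimum can be approximated.

Sec.~\ref{sec:pre} fixes the notation and Sec.~\ref{sec:prob} states the problem. The criterion and its consequences are proved in Sec.~\ref{sec:design}. Costs are studied in Sec.~\ref{sec:opt}, examples follow in Sec.~\ref{sec:ex}, and Sec.~\ref{sec:con} concludes.

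\section{Preliminaries}\label{sec:pre}

Graphs are simple and directed, with node set $\mathcal V=\{1,\dots,N\}$. We write $a_{ij}=1$ if $i$ links to $j$, and $a_{ij}=0$ otherwise. The nodes to which $i$ links are its \emph{successors}. They form the set $\mathcal S_i$, of size $k_i$. A \emph{sink} has no successors. The Laplacian $L$ acts on a family of vectors $x=(x_1,\dots,x_N)$ by $(Lx)_i=\sum_j a_{ij}(x_i-x_j)$.

A partition of $\mathcal V$ into cells is \emph{external equitable} if any two nodes of one cell have equally many successors in each other cell. Equivalently, $L$ preserves the space of vectors that are constant on every cell \cite{schaub}.

Let $E_{ij}=(e_i-e_j)(e_i-e_j)^\top$, and let $\mathcal W$ be the cone of matrices $W=\sum_{i<j}w_{ij}E_{ij}$ with $w_{ij}\ge0$. The pairs with $w_{ij}>0$ form an undirected graph, unrelated to the links of the network. We say that $W$ \emph{connects} $T\subseteq\mathcal V$ if $T$ lies in one component of this graph. For $|T|\ge2$ define
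\begin{align}
M_\gamma(W)&=WL+L^\top W-2\gamma W,\nonumber\\
\mu_T(L)&=\sup\{\gamma:\ M_\gamma(W)\succeq0\nonumber\\
&\qquad\text{for some }W\in\mathcal W\text{ connecting }T\}.\label{eq:mu}
\end{align}
After rescaling $W$, connecting $T$ means $W\succeq\sum_{i<j,\ i,j\in T}E_{ij}$. Hence $\mu_T$ can be found by bisection on a linear matrix inequality (LMI). We write $\mu(L)$ for $\mu_{\mathcal V}(L)$.

For points $x_1,\dots,x_N$ of a Euclidean space of any finite dimension, put
\[
\Delta^\gamma_{ij}(x)=\langle x_i-x_j,(Lx)_i-(Lx)_j\rangle-\gamma|x_i-x_j|^2 .
\]
We call $x$ a \emph{$\gamma$-configuration} if $\Delta^\gamma_{ij}(x)\le0$ for all $i,j$. Note that $\Delta^\gamma_{ij}(x)=0$ when $x_i=x_j$. Also, $\Delta_{ij}^\gamma$ is additive under the concatenation $(x,y)_i=(x_i,y_i)$. If $X$ is the Gram matrix of $x$, then
\begin{equation}\label{eq:pair}
\tr\big(XM_\gamma(W)\big)=2\sum_{i<j}w_{ij}\Delta^\gamma_{ij}(x).
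\end{equation}

We will use Kirszbraun's theorem \cite{kirsz}: a $1$-Lipschitz map from a subset of $\mathbb R^r$ to $\mathbb R^r$ has a $1$-Lipschitz extension to all of $\mathbb R^r$.

\section{Problem formulation}\label{sec:prob}

As in \cite{ursino}, the controllers add links to a given network or remove links from it. If $L$ is the Laplacian after these changes (denoted $\mathcal L''$ in \cite{ursino}), the closed loop is
\begin{equation}\label{eq:net}
\dot x_i=f(t,x_i)-\sigma H(Lx)_i,\qquad x_i\in\mathbb R^n,
\end{equation}
with $\sigma>0$ and with $f$ continuous and locally Lipschitz in $x_i$.

Fix $\bar q>0$. A pair $(f,H)$, of any dimension $n$, is \emph{admissible} if there are $P\succ0$ and $\tau>0$ such that $PH$ is symmetric positive semidefinite and
\begin{equation}\label{eq:quad}
(x-y)^\top P\big[f(t,x)-f(t,y)-\bar qH(x-y)\big]\le-\tau|x-y|^2
\end{equation}
for all $t,x,y$. This is the usual QUAD condition. For smooth $f$ it is the LMI hypothesis of \cite{ursino}, imposed at all points rather than along the synchronous trajectory. The condition on $PH$ is automatic when $P$ and the $0/1$ matrix $H$ are diagonal, as in the examples of \cite{ursino}. We return to the local hypotheses after Corollary~\ref{cor:inv}.

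Solutions exist for all future times. Indeed, by (\ref{eq:quad}) with $y=0$, the function $U=\sum_ix_i^\top Px_i$ satisfies $\dot U\le C(U+|f(t,0)|^2)$ for a constant $C$.

Let $T$ be the set of $n_2\ge2$ selected nodes, and put
\[
n_1=N-n_2,\qquad \kappa=\bar q/\sigma,\qquad \bar k=\lceil\kappa\rceil .
\]
The controllers \emph{synchronize $T$} if $x_i(t)-x_j(t)\to0$ for all $i,j\in T$, all admissible pairs and all initial conditions. Thus $\bar q$ is the only information on the units that the design uses, as it is in \cite{ursino}. Our first task is to describe all controllers that synchronize $T$. The second is to choose a cheap one.

\section{Design of the controllers}\label{sec:design}

The next theorem solves the first task for all sets $T$ at once.

\begin{theorem}\label{th:main}
There is an external equitable partition $\Pi$ of $\mathcal V$, depending only on $L$ and $\kappa$, with the following properties. Write $i\sim j$ when $i$ and $j$ share a cell.
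\begin{enumerate}
\item For each admissible pair there are $C,\rho>0$ such that, along every solution of (\ref{eq:net}), $e(t)=\max_{i\sim j}|x_i(t)-x_j(t)|$ satisfies $e(t)\le C\exp(-\rho(t-t_0))\,e(t_0)$ for $t\ge t_0$.
\item There is an admissible pair for which (\ref{eq:net}) has a locally exponentially stable equilibrium with $x_i=x_j$ if and only if $i\sim j$. One can take $H=P=I$, $n=|\Pi|$, and $f$ autonomous, smooth and globally Lipschitz.
\item A set $T$ lies in one cell if and only if $\mu_T(L)\ge\kappa$. Moreover,
\begin{multline}\label{eq:dual}
\mu_T(L)=\inf\{\gamma:\text{ some $\gamma$-configuration}\\
\text{is not constant on }T\}.
\end{multline}
\end{enumerate}
In particular, the controllers synchronize $T$ if and only if
\begin{equation}\label{eq:crit}
\sigma\,\mu_T(L)\ge\bar q .
\end{equation}
\end{theorem}

\begin{proof}
\textit{Construction of the partition.} Let $\Pi_\gamma$ be the partition in which $i$ and $j$ share a cell if $x_i=x_j$ in every $\gamma$-configuration. As $\gamma$ grows there are more configurations, so $\Pi_\gamma$ can only become finer. There are finitely many partitions. Hence $\Pi_\gamma$ equals a fixed partition $\Pi$ on some interval $\gamma_0\le\gamma<\kappa$.

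Concatenating one $\gamma_0$-configuration for each pair $i\not\sim j$ gives a $\gamma_0$-configuration $y$ with $y_i=y_j$ exactly when $i\sim j$. (If there is one cell, take $y$ constant.) From now on $\gamma$ is any number in $(\gamma_0,\kappa)$. Then
\begin{equation}\label{eq:strict}
\Delta_{ij}^\gamma(y)=0\ \text{ if }i\sim j,\qquad
\Delta_{ij}^\gamma(y)<0\ \text{ if }i\not\sim j .
\end{equation}
Number the cells $1,\dots,r$, let $c(i)$ be the cell of $i$, and set $p_i=(y_i,\delta e_{c(i)})$. For small $\delta>0$, $p$ also satisfies (\ref{eq:strict}). Its values $p^1,\dots,p^r$ on the cells are linearly independent.

\textit{The partition is external equitable.} Consider $z=p-\varepsilon Lp$ with $\varepsilon>0$ small. If $i\not\sim j$, then $\Delta^\gamma_{ij}(z)<0$ by continuity. If $i\sim j$, put $d=(Lp)_i-(Lp)_j$, so that $z_i-z_j=-\varepsilon d$. When $d=0$ we have $\Delta_{ij}^\gamma(z)=0$. When $d\neq0$,
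\[
\Delta^\gamma_{ij}(z)=-\varepsilon|d|^2+O(\varepsilon^2)<0 .
\]
So $z$ is a $\gamma$-configuration. Since $\Pi_\gamma=\Pi$, it is constant on the cells, and therefore $d=0$ whenever $i\sim j$. For $c\ne c(i)$, the coefficient of $p^c$ in $(Lp)_i$ is minus the number of successors of $i$ in cell $c$. Linear independence now shows that $\Pi$ is external equitable.

\textit{Existence of a Lyapunov matrix.} Let $\mathbb P\subseteq\mathbb R^N$ be the space of vectors constant on the cells. We claim that there is $W\in\mathcal W$ with
\begin{equation}\label{eq:cert}
M_\gamma(W)\succeq0,\qquad\ker W=\mathbb P .
\end{equation}
If $\mathbb P=\mathbb R^N$, take $W=0$. Otherwise let $\mathcal W_\Pi$ consist of the $W\in\mathcal W$ with $w_{ij}=0$ for $i\not\sim j$. Such a $W$ vanishes on $\mathbb P$. Since $L\mathbb P\subseteq\mathbb P$, so does $M_\gamma(W)$, which we may thus regard as a symmetric operator on $\mathbb P^\perp$.

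Suppose that none of these operators is positive definite. They form a convex cone, which can then be separated from the open cone of positive definite operators. This gives a nonzero $X\succeq0$, with range in $\mathbb P^\perp$, such that $\tr(XM_\gamma(E_{ij}))\le0$ for all $i\sim j$. Write $X$ as the Gram matrix of a family $z$. By (\ref{eq:pair}), $\Delta^\gamma_{ij}(z)\le0$ for $i\sim j$. By (\ref{eq:strict}), $(z,Ky)$ is then a $\gamma$-configuration for large $K$. Hence $z$ is constant on the cells, and the range of $X$ lies in $\mathbb P$. This forces $X=0$, a contradiction.

So some $W\in\mathcal W_\Pi$ makes $M_\gamma(W)$ positive definite on $\mathbb P^\perp$. If $Wv=0$, then $v^\top M_\gamma(W)v=0$, so $v\in\mathbb P$. This proves (\ref{eq:cert}). In particular, the components of the graph of $W$ are the cells.

\textit{Proof of 1).} Choose $\gamma$ so close to $\kappa$ that $(\bar q-\sigma\gamma)\|PH\|\le\tau/2$, and take $W$ from (\ref{eq:cert}). With $\mathbf x$ the stacked state, we use the Lyapunov function of \cite{wuchua},
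\[
V=\mathbf x^\top(W\otimes P)\mathbf x=\sum_{i<j}w_{ij}(x_i-x_j)^\top P(x_i-x_j).
\]
Apply (\ref{eq:quad}) to each pair, and then use $M_\gamma(W)\otimes PH\succeq0$:
\begin{align*}
\dot V&\le-2\tau\,\mathbf x^\top(W\otimes I)\mathbf x+2\bar q\,\mathbf x^\top(W\otimes PH)\mathbf x\\
&\quad-\sigma\,\mathbf x^\top\big((WL+L^\top W)\otimes PH\big)\mathbf x\\
&\le-2\tau\,\mathbf x^\top(W\otimes I)\mathbf x+2(\bar q-\sigma\gamma)\,\mathbf x^\top(W\otimes PH)\mathbf x\\
&\le-\tau V/\|P\| .
\end{align*}
The seminorms $\sqrt V$ and $e$ have the same kernel, so they are equivalent, and 1) follows.

\textit{Proof of 2).} We build a vector field for which $p$ is an equilibrium. Identify the span of $p^1,\dots,p^r$ isometrically with $\mathbb R^r$. Let $v^c$ be the common value of $(Lp)_i$ on cell $c$, and put $g^c=\gamma p^c-v^c$. By (\ref{eq:strict}) for $p$,
\[
\langle p^c-p^{c'},g^c-g^{c'}\rangle>0\qquad(c\ne c').
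\]
Hence the map $p^c\mapsto p^c-\theta g^c$ is $1$-Lipschitz for small $\theta>0$. Let $\Phi$ be a Kirszbraun extension of it, and put $g(x)=(x-\Phi(x))/\theta$. Then $g$ is Lipschitz and $g(p^c)=g^c$. It is also monotone, meaning $\langle x-x',g(x)-g(x')\rangle\ge0$.

Convolve $g$ with a smooth probability density supported in the ball of radius $\varepsilon$. The result $g_\varepsilon$ is smooth, Lipschitz, monotone and uniformly within $O(\varepsilon)$ of $g$. Define
\[
f(x)=\sigma\gamma x-\sigma g_\varepsilon(x)-\varepsilon\sum_{c=1}^r\frac{x-p^c}{\sqrt{|x-p^c|^2+\varepsilon^4}}+B_\varepsilon x,
\]
where the matrix $B_\varepsilon$ is fixed by requiring $f(p^c)=\sigma v^c$ for all $c$. The $p^c$ form a basis and each fraction has norm at most $1$, so $B_\varepsilon$ exists and $\|B_\varepsilon\|=O(\varepsilon)$. The field $f$ is smooth and globally Lipschitz. With $H=I$, the state $x_i=p_i$ is an equilibrium of (\ref{eq:net}).

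Each fraction is the gradient of a convex function, and the $c$-th has Jacobian $\varepsilon^{-2}I$ at $p^c$. The symmetric part of $Df$ is therefore at most $(\sigma\gamma+\|B_\varepsilon\|)I$ everywhere, and at most $(\sigma\gamma+\|B_\varepsilon\|-1/\varepsilon)I$ at each $p^c$. For small $\varepsilon$ we have $\sigma\gamma+\|B_\varepsilon\|<\bar q$, so (\ref{eq:quad}) holds with $P=I$. At the equilibrium, the Jacobian of (\ref{eq:net}) has symmetric part at most $(\bar q-1/\varepsilon+\sigma\|L\|)I$. This is negative definite for small $\varepsilon$, which proves 2).

\textit{Proof of 3).} If $T$ lies in a cell, (\ref{eq:cert}) gives $\mu_T\ge\gamma$ for every $\gamma\in(\gamma_0,\kappa)$, so $\mu_T\ge\kappa$. Conversely, let $\mu_T\ge\kappa$. Then $M_{\gamma_1}(W)\succeq0$ for some $\gamma_1>\gamma_0$ and some $W$ connecting $T$. By (\ref{eq:pair}),
\[
0\le\sum_{i<j}w_{ij}\Delta^{\gamma_1}_{ij}(y)\le(\gamma_0-\gamma_1)\sum_{i<j}w_{ij}|y_i-y_j|^2 .
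\]
So $y_i=y_j$ whenever $w_{ij}>0$, and $T$ lies in a cell.

This argument and the first three steps are valid for any real $\kappa$. They show that $\mu_T\ge\kappa$ exactly when all $\gamma$-configurations with $\gamma<\kappa$ are constant on $T$. This is (\ref{eq:dual}).
\end{proof}

The passage from Kirszbraun's theorem to monotone maps goes back to Minty \cite{minty}. Interpolation of this kind is also used to show that semidefinite bounds for splitting algorithms are tight \cite{ryu}.

Formula (\ref{eq:dual}) gives a design rule that requires no LMI, and the exact range of couplings in which control is possible.

\begin{corollary}\label{cor:hub}
(i) Let the nodes of $T$ have the same successors outside $T$. Let $S\subseteq\mathcal V$ be a set, possibly empty or meeting $T$, such that each $i\in T$ links to all of $S\setminus\{i\}$. Then $\mu_T\ge|S|$, whatever the other links inside $T$ are.

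(ii) Controllers that synchronize $T$ exist if and only if $\sigma\ge\bar q/N$.
\end{corollary}

\begin{proof}
(i) We use the diameter argument familiar from consensus theory. Take a $\gamma$-configuration $x$ that is not constant on $T$. Choose $i,j\in T$ maximizing $|x_i-x_j|$ and put $u=x_i-x_j$. The numbers $\alpha_l=\langle u,x_i-x_l\rangle$ and $\beta_l=\langle u,x_l-x_j\rangle$ sum to $|u|^2$. For $l\in T$ each is at most $|u|^2$, so both are nonnegative. For $l\notin T$ we have $a_{il}=a_{jl}$. Thus every term of
\[
\langle u,(Lx)_i-(Lx)_j\rangle=\sum_l(a_{il}\alpha_l+a_{jl}\beta_l)
\]
is nonnegative. Each $l\in S$ contributes $|u|^2$, also when $l\in\{i,j\}$, because $\alpha_i=\beta_j=0$. Hence $\gamma\ge|S|$, and (\ref{eq:dual}) applies.

(ii) By (i), the complete graph has $\mu_T\ge N$. In any graph, the points $x_i=e_i$ give $\Delta_{ij}^N(x)=k_i+k_j+a_{ij}+a_{ji}-2N\le0$ for $i\ne j$. So $\mu_T\le N$ always.
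\end{proof}

For $H\ne0$, the manifold on which the nodes of $T$ agree is invariant exactly when these nodes have the same successors outside $T$. This follows by subtracting their equations. In this case the criterion involves only an $n_2\times n_2$ matrix.

\begin{corollary}\label{cor:inv}
Let the nodes of $T$ have the same set $S$ of $k$ successors outside $T$. Let $L_T$ be the Laplacian of the subgraph induced by $T$. Then $\mu_T(L)=k+\mu(L_T)$.
\end{corollary}

\begin{proof}
Let $U$ be feasible in (\ref{eq:mu}) for $L_T$ at level $\gamma$, and extend it by zeros to $W$. The rows of $U$ sum to zero, so the common outer links cancel and $WL$ is the extension by zeros of $U(L_T+kI)$. Hence $M_{\gamma+k}(W)\succeq0$, which gives $\mu_T(L)\ge k+\mu(L_T)$.

Now take any $\kappa>k+\mu(L_T)$, with $\bar q=\sigma\kappa$. Corollary~\ref{cor:hub}(i) gives $\mu(L_T)\ge0$, so $\bar q-\sigma k>0$. Apply Theorem~\ref{th:main} to $L_T$, with $\bar q-\sigma k$ in place of $\bar q$. It gives a globally Lipschitz field $f_0$ and a nonconstant equilibrium $(p_i)_{i\in T}$, with $H=P=I$. Put $x_i\equiv p_i$ on $T$, and let the other nodes solve
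\[
\dot x_l=f_0(x_l)+\sigma kx_l-\sigma\sum_{s\in S}x_s-\sigma(Lx)_l .
\]
Along this solution define $f(t,\xi)=f_0(\xi)+\sigma k\xi-\sigma\sum_{s\in S}x_s(t)$. The pair $(f,I)$ is admissible, and $x$ solves (\ref{eq:net}) at all nodes, including those of $T$. So $T$ is not synchronized, and $\mu_T(L)<\kappa$ by Theorem~\ref{th:main}.
\end{proof}

The controllers of \cite{ursino} are the case $L_T=0$, where $\mu_T=k$. Their local theorem also follows from the computation above. The matrix $W$ in the last proof is supported on $T$. Applied to the linearized equations, the estimate of $\dot V$ therefore needs the LMI on $Df$ only along the synchronous trajectory, and gives transverse exponential stability whenever $k+\mu(L_T)\ge\kappa$. If $L_T=0$, then $WL=kW$ is symmetric, and the symmetry of $PH$ is not needed either.

Let $\lambda_*(L)$ be the least real part among the eigenvalues of $L$ other than the trivial zero. Wu showed that $\mu\le\lambda_*$, with equality for normal $L$ \cite{wu06,wu20}. One might hope to use $\lambda_*$ in (\ref{eq:crit}), at least with a fixed safety factor. This fails even when the nontrivial eigenvalues are almost equal.

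\begin{theorem}\label{th:gap}
For every $\eta\in(0,1)$ there are a simple directed graph and an integer $D\ge1$ such that $N-1$ eigenvalues of $L$ lie in the disc $|\lambda-D|<\eta D$, while $\mu(L)\le\eta D$.
\end{theorem}

\begin{proof}
We construct a Markov chain that crosses a cut slowly from every state, yet has no slow eigenvalue.

\textit{A polynomial without small zeros.} Put $\varepsilon=\eta/3$, $\beta=1-\varepsilon$ and $c=1-2\varepsilon$, and fix $r$ with $1/\beta<r<1/c$. The entire functions $\exp(-\sum_{j=1}^J(cz)^j/j)$ have no zeros, and their Taylor series begin with $1-cz$. They converge to $1-cz$ uniformly on $|z|\le r$ as $J\to\infty$. Given $\delta>0$, take $J$ large and then a long Taylor polynomial. Using Cauchy's estimates, we obtain a real polynomial
\[
F(z)=1-cz+\sum_{j=2}^{\ell+1}F_jz^j,\qquad|F_j|\le\delta r^{-j},
\]
with no zeros in $|z|\le1/\eta$. Define the numbers $s_j$ by
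\begin{equation}\label{eq:G}
G(z)=\sum_{j\ge0}s_jz^j=\frac{F(z)-1+\beta z}{\varepsilon z(1-\beta z)} .
\end{equation}
Then $s_j=\beta^j(1+\theta_j)$, with $\theta_j=\varepsilon^{-1}\sum_{l=1}^{\min(j,\ell)}F_{l+1}\beta^{-l}$. Since $\beta r>1$, we have $\theta_j=O(\delta)$ uniformly in $j$ and $\ell$. For small $\delta$, the numbers $h_j=1-s_{j+1}/s_j$ therefore lie in $(0,2\varepsilon)$. Also $s_0=1$, and $h_j=\varepsilon$ for $j\ge\ell$.

\textit{A stochastic matrix.} Define $R$ on the states $*,0,\dots,\ell$. From $*$, go to $0$ with probability $\varepsilon$, and otherwise stay. From $j$, go to $*$ with probability $h_j$, and otherwise go to $\min(j+1,\ell)$. Thus
\begin{equation}\label{eq:slow}
R_{j*}+R_{*0}<\eta\qquad(0\le j\le\ell).
\end{equation}
The block $R_0$ on the states $0,\dots,\ell$ is triangular with diagonal $(0,\dots,0,\beta)$, and $e_0^\top R_0^j\mathbf 1=s_j$. On the differences $v_j-v_*$, the matrix $R$ acts as $R_0-\varepsilon\mathbf 1e_0^\top$. The matrix determinant lemma and (\ref{eq:G}) give
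\[
\det(I-zR_0+\varepsilon z\mathbf 1e_0^\top)=(1-\beta z)(1+\varepsilon zG(z))=F(z).
\]
So, apart from a simple eigenvalue $1$, all eigenvalues of $R$ have modulus less than $\eta$. This property and (\ref{eq:slow}) survive a small change of the nonzero probabilities. We may thus assume that $DR$ has integer entries for some integer $D\ge1$.

\textit{The graph.} Replace each state by $D$ nodes. Link every copy of state $a$ to the first $DR_{ab}$ copies of each state $b$. The adjacency matrix factors as $A=(I\otimes\mathbf 1_D)Y$, where $Y(I\otimes\mathbf 1_D)=DR$. Hence $A$ and $DR$ have the same nonzero eigenvalues, with multiplicity, and $L=DI-A$ has the stated spectrum. Deleting loops does not change $L$.

Finally, let $x_i=0$ on the copies of $*$ and $x_i=1$ elsewhere. Then $Lx$ equals $-DR_{*0}$ on the copies of $*$ and $DR_{j*}$ on the copies of $j$. By (\ref{eq:slow}), $x$ is an $\eta D$-configuration, so $\mu(L)\le\eta D$ by (\ref{eq:dual}).
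\end{proof}

By Theorem~\ref{th:main}, a stable nonsynchronous equilibrium can thus exist when $\sigma$ exceeds the eigenvalue threshold $\bar q/\lambda_*$ by any prescribed factor.

\section{Optimization}\label{sec:opt}

In this section $a_{ij}$ refers to the uncontrolled network. Adding the link $(i,j)$ costs $\omega^+_{ij}\ge0$ and removing it costs $\omega^-_{ij}\ge0$. We wish to minimize the total cost subject to (\ref{eq:crit}).

We first optimize over the controllers of Corollary~\ref{cor:hub}(i) with $|S|\ge\bar k$. Putting a node $l$ in $S$ costs $c_l^+$, and leaving it out costs $c_l^-$, where
\begin{equation}\label{eq:costs}
\begin{aligned}
c_l^+&=\sum_{i\in T\setminus\{l\}}(1-a_{il})\,\omega^+_{il},\\
c_l^-&=\sum_{i\in T}a_{il}\,\omega_{il}^-\ \ (l\notin T),\qquad c_l^-=0\ \ (l\in T).
\end{aligned}
\end{equation}
Here we assume, without loss, that $S$ contains all common outer successors. The total cost is $\sum_lc_l^-+\sum_{l\in S}c_l$, with $c_l=c_l^+-c_l^-$. For a given $|S|$ it is least when $S$ holds the smallest values $c_l$. Enlarging $S$ beyond $\bar k$ nodes helps only while these values are negative. The sorting rule of \cite{ursino}, now run over all of $\mathcal V$, therefore finds the optimum in this family (Algorithm~\ref{alg}).

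\begin{algorithm}
\caption{Choice of the set $S$}\label{alg}
\begin{algorithmic}[1]
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\REQUIRE the network, the costs, $T$, and $\bar k\le N$
\ENSURE controllers that synchronize $T$
\STATE Compute $c_l=c_l^+-c_l^-$ from (\ref{eq:costs}) for all $l\in\mathcal V$
\STATE Let $k'$ be the number of nodes with $c_l<0$
\STATE Let $S$ consist of the $\max(\bar k,k')$ nodes with least $c_l$
\STATE Add all missing links $(i,l)$ with $i\in T$, $l\in S\setminus\{i\}$
\STATE Remove all links $(i,l)$ with $i\in T$, $l\notin S\cup T$
\end{algorithmic}
\end{algorithm}

By Corollary~\ref{cor:hub}(ii), the algorithm succeeds whenever any controller does. A controller of \cite{ursino} chooses a set $S$ disjoint from $T$ with $|S|\ge\bar k$, and also pays $\bar c=\sum_{i,j\in T}a_{ij}\omega_{ij}^-$ to delete the links inside $T$. Algorithm~\ref{alg} therefore saves at least $\bar c$ on the optimum of \cite{ursino}.

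Criterion (\ref{eq:crit}) also admits controllers that act far from $T$, and these can be much cheaper (Sec.~\ref{sec:ex}). We now show that the unrestricted optimum is hard even to approximate. A related repair problem for balanced colorings of weighted graphs is known to be weakly NP-hard \cite{leifer}. We need three facts about the partition $\Pi$.
\begin{itemize}
\item[(R1)] If $k_i=k_j\ge\kappa$, and $i,j$ have equally many successors in every cell, then $i\sim j$. Indeed, the configuration $y$ in the proof of Theorem~\ref{th:main} gives $0\ge\Delta^{\gamma_0}_{ij}(y)=(k_i-\gamma_0)|y_i-y_j|^2$.
\item[(R2)] If $i\sim j$, their numbers of successors agree in every other cell, and hence differ by $|k_i-k_j|$ in their own.
\item[(R3)] Distinct sinks lie in distinct cells. Indeed, the scalar pair $f=0$, $H=1$ is admissible and leaves sinks at their initial values.
\end{itemize}

\begin{theorem}\label{th:hard}
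Fix $\kappa>0$ and $\epsilon\in(0,1)$, and let all costs equal $1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds controllers that synchronize $T$ at a cost within a factor $N^{1-\epsilon}$ of the minimum. This holds even for $n_2=2$ and acyclic uncontrolled networks.
\end{theorem}

\begin{proof}
We reduce from positive one-in-three satisfiability, which is NP-complete \cite[problem LO4]{gj}. An instance has $m$ clauses, each a set of three of the $\nu\le3m$ variables. A solution makes exactly one variable true in each clause.

\textit{Construction.} For an integer $B\ge1$ put $K=4B+\bar k+1$. The network consists of:
\begin{itemize}
\item a sink $r_0$, and a node $r_1$ linking to $B+2$ private sinks;
\item one node for each variable, linking to $r_0$;
\item $K$ nodes for each clause, each linking to the three variables of that clause;
\item $mK$ reference nodes, each linking to three private auxiliary nodes, of which two link to $r_0$ and one to $r_1$;
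\item a node $t_1$ linking to all clause nodes, and a node $t_2$ linking to all reference nodes;
\item $\bar k$ padding sinks, which are successors of $t_1$, $t_2$ and all variable, clause, reference and auxiliary nodes.
\end{itemize}
Let $T=\{t_1,t_2\}$. The graph is acyclic, and $N\le C_\kappa mB$ for an integer constant $C_\kappa$.

\textit{A solution gives cost at most $2\nu$.} Redirect each true variable from $r_0$ to $r_1$. By (R1), variable and auxiliary nodes that link to the same $r_i$ share a cell. By (R1) again, all clause and reference nodes share a cell. A third application gives $t_1\sim t_2$.

\textit{Cost at most $B$ gives a solution.} Suppose that $t_1\sim t_2$ after at most $B$ changes. Call a node \emph{intact} if its successors are unchanged. Each change alters the successors of one node.

First, $r_0\not\sim r_1$. Let $b$ private sinks of $r_1$ fail to be intact. The others occupy $B+2-b$ distinct cells by (R3). Discard the cell of $r_0$, and the at most $B-b$ cells that contain the head of a changed link leaving $r_0$ or $r_1$. Some cell remains. In it $r_1$ has a successor and $r_0$ has none, so $r_0\not\sim r_1$ by (R2).

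Call a reference node \emph{good} if it and its auxiliary nodes are intact. There are at least $mK-B$ good nodes, and by two applications of (R1) they lie in one cell $Z$. So $t_2$ has at least $mK-2B$ successors in $Z$. The out-degrees of $t_1$ and $t_2$ differ by at most $B$, so by (R2) $t_1$ has at least $mK-3B$ successors in $Z$. Of these, at most $\bar k$ are padding sinks, and at most $B$ are new successors or clause nodes that are not intact. Hence $Z$ contains at least $(m-1)K+1$ intact clause nodes, and thus one for every clause.

Fix a good reference node. Let $\alpha,\alpha'$ be its auxiliary nodes that link to $r_0$, and $\beta$ the one that links to $r_1$. These three nodes have equal out-degree and $r_0\not\sim r_1$, so (R2) gives $\beta\not\sim\alpha$ and $\beta\not\sim\alpha'$. An intact clause node in $Z$ has the same out-degree as the reference node. By (R2), after cancelling the padding sinks, exactly one of its three variables lies in the cell of $\beta$. Making the variables in that cell true solves the instance.

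\textit{The gap.} Take $B=(2\nu C_\kappa m)^{\lceil1/\epsilon\rceil}$. The network has polynomial size, and $2\nu N^{1-\epsilon}\le B$. An algorithm with the stated guarantee would use at most $B$ changes exactly when the instance has a solution.
\end{proof}

The exponent cannot be improved. Link every node to $\bar k$ fixed nodes. This takes at most $\bar k(N-1)$ changes and synchronizes all of $\mathcal V$ by Corollary~\ref{cor:hub}(i). Whenever some change is needed, this cost is within a factor $\bar kN$ of the minimum.

\section{Examples}\label{sec:ex}

All costs below equal $1$, and all values are obtained by hand. The first two cases use the network of \cite{ursino} with $T=\{1,3,19\}$ and admissible units with $\bar q=4.5$. We read the successor sets from Case~3 of that paper: $\mathcal S_1=\{3,10\}$, $\mathcal S_3=\{4\}$ and $\mathcal S_{19}=\{1,4\}$.

\emph{Case 1: $\sigma=5$, $\bar k=1$.} Here $c_4=-1$ and $c_1=c_3=c_{10}=1$, while every other $c_l$ equals $3$. Algorithm~\ref{alg} takes $S=\{4\}$, adds $(1,4)$ and removes $(1,10)$. These two changes replace the four used in \cite{ursino}.

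\emph{Case 2: $\sigma=2$, $\bar k=3$.} For these successor sets, outer symmetry needs eight changes and Algorithm~\ref{alg} needs four. Corollary~\ref{cor:inv} shows that three suffice. Add $(1,4)$, $(3,10)$ and $(19,10)$, so that $k=2$. The subgraph induced by $T$ is the path $19\to1\to3$. In a $\gamma$-configuration of this path with $\gamma<1$, the pair $(1,3)$ forces $x_1=x_3$, and then the pair $(19,1)$ forces $x_{19}=x_1$. So $\mu(L_T)\ge1$ and $\mu_T\ge3>\kappa=2.25$.

\emph{Case 3: control away from $T$.} Let $\kappa\le1$, and let $T$ consist of two nodes with disjoint sets of $M$ successors each, all outside $T$. Suppose that one of these $2M$ successors is a sink, and that the others link only to a further node $r$. Add one link, from that sink to $r$. Two applications of (R1) show that $T$ is now synchronized. Every controller that makes the manifold of $T$ invariant, including those of \cite{ursino} and Algorithm~\ref{alg}, needs at least $2M$ changes.

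\section{Conclusions}\label{sec:con}

A set $T$ of nodes synchronizes globally for all admissible units if and only if $\sigma\mu_T\ge\bar q$. When the condition holds, convergence is exponential, and the partition $\Pi$ identifies the other nodes that must follow $T$. When it fails, a smooth autonomous unit keeps the nodes of $T$ from synchronizing on an open set of initial conditions. The criterion is exact for the class of admissible units, and the unit that shows necessity has dimension up to $N$. For one particular oscillator the criterion is sufficient, but a weaker coupling may be enough.

Control is possible precisely when $\sigma\ge\bar q/N$. Throughout this range a sorting algorithm provides controllers, and it never deletes a link inside $T$. It is optimal within its own family only. Over all controllers, with fixed $\kappa$ and unit costs, no polynomial-time method achieves a factor $N^{1-\epsilon}$ unless $\mathrm P=\mathrm{NP}$.

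\end{document}
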